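\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\la}{{\rm la}}
\newcommand{\fla}{{\rm fla}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\err}{{\rm err}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Fractional Linear Arboricity up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Linear Arboricity Conjecture (LAC) of Akiyama, Exoo and Harary says that the edges of a graph of maximum degree $\Delta$ can be split into $\lceil\frac{\Delta+1}{2}\rceil$ linear forests. Even its fractional relaxation is open. There the error term above $\frac{\Delta}{2}$ was reduced to $O(\sqrt{\Delta})$ by Feige, Ravi and Singh, and to $O(\log\Delta)$ by Christoph et al.

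In this paper we prove the fractional relaxation up to an additive constant: every graph has fractional linear arboricity at most $\frac{\Delta}{2}+O(1)$.

More generally, we show that any fractional $2$-matching with entries at most $\varepsilon$, divided by $1+O(\varepsilon)$, is a convex combination of linear forests. The order of this loss is optimal.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, unless we say otherwise, simple. A {\em linear forest} is a union of vertex-disjoint paths. Following Harary~\cite{harary}, the {\em linear arboricity} $\la(G)$ is the least number of linear forests that together contain all edges of $G$. A linear forest has at most two edges at each vertex, so $\la(G)\ge\frac{\Delta}{2}$ when $G$ has maximum degree $\Delta$. Akiyama, Exoo and Harary~\cite{AEH} predicted that this trivial bound is never far from the truth.

\begin{conjecture}[LAC]\label{lac}
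Every graph $G$ of maximum degree $\Delta$ satisfies $\la(G)\le\lceil\frac{\Delta+1}{2}\rceil$.
\end{conjecture}

The conjecture holds for planar graphs~\cite{Wu,WW}. Cygan, Kowalik and Lu\v{z}ar~\cite{CKL} (see also~\cite{CHKLW}) showed that planar graphs with $\Delta\ge 9$ even satisfy $\la(G)=\lceil\frac{\Delta}{2}\rceil$. For general graphs, Alon~\cite{alon} proved that $\la(G)\le\frac{\Delta}{2}+o(\Delta)$. After improvements in~\cite{AS,FFJ}, Lang and Postle~\cite{LP} brought the error term down to $O(\sqrt{\Delta}\log^4\Delta)$. Recently Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG} obtained the error term $O(\log n)$ for $n$-vertex graphs.

We study the fractional relaxation of the problem. The {\em fractional linear arboricity} $\fla(G)$ is the least real $k$ for which some random linear forest contains each edge of $G$ with probability at least $1/k$. Clearly $\frac{\Delta}{2}\le\fla(G)\le\la(G)$, so LAC would imply the following.

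\begin{conjecture}[Fractional LAC]\label{flac}
Every graph $G$ of maximum degree $\Delta$ satisfies $\fla(G)\le\lceil\frac{\Delta+1}{2}\rceil$.
\end{conjecture}

Feige, Ravi and Singh~\cite{FRS} proved that $\fla(G)\le\frac{\Delta}{2}+O(\sqrt{\Delta})$. The best bound we know of is $\fla(G)\le\frac{\Delta}{2}+O(\log\Delta)$, from~\cite{CDG}. We show that the error term is bounded. Throughout the paper $C=10^6$; we have not tried to optimize this value.

\begin{theorem}\label{thm:main}
Every graph $G$ of maximum degree $\Delta$ satisfies $\fla(G)\le\frac{\Delta}{2}+C$.
\end{theorem}

Since $\fla(K_{\Delta+1})\ge\frac{\Delta+1}{2}$, the theorem is sharp apart from the value of $C$. It does not settle Conjecture~\ref{lac} or Conjecture~\ref{flac}, and it gives no new bound on $\la(G)$.

The logarithm in~\cite{CDG} is a harmonic sum. Linear forests are removed there one at a time, and when the remaining graph has degree $d$, a vertex is an endpoint of the next forest with probability $O(1/d)$. For a single step this cannot be improved, as the remaining graph may be a union of cliques. We avoid the iteration altogether. A duality argument shows that one random linear forest is enough, if it has few endpoints and also contains every edge with at least a {\em constant fraction} of the desired probability. Most of the paper is devoted to constructing such a forest.

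\paragraph{Polyhedral Perspective.}
A {\em fractional $2$-matching} is a nonnegative weighting of the edges with total weight at most $2$ at each vertex. Every convex combination of linear forests is a fractional $2$-matching. The converse is false, and one cannot expect a tractable description of these convex combinations, since the Hamiltonian path problem is a linear optimization problem over them. Our second theorem says that the converse is almost true when all weights are small.

\begin{theorem}\label{thm:poly}
Let $x$ be a fractional $2$-matching of a graph $G$ with $x_e\le\varepsilon$ for every edge $e$. Then $G$ has a random linear forest $F$ such that $\Pr(e\in F)=x_e/(1+C\varepsilon)$ for every edge $e$.
\end{theorem}

The constant weighting $\varepsilon=\frac{2}{n-1}$ of $K_n$ shows that the denominator must be at least $1+\frac{\varepsilon}{2}$. For multigraphs of maximum edge multiplicity $\mu$, A\"{\i}t-djafer~\cite{AD} conjectured the bound $\la(G)\le\lceil\frac{\Delta+\mu}{2}\rceil$. Theorem~\ref{thm:poly} gives its fractional relaxation up to the coefficient of $\mu$.

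\begin{corollary}\label{cor:multi}
Every loopless multigraph $G$ of maximum degree $\Delta$ and maximum edge multiplicity $\mu$ satisfies $\fla(G)\le\frac{\Delta}{2}+C\mu$.
\end{corollary}

\paragraph{Preliminaries.}
Let $G=(V,E)$ be a graph and let $x=(x_e)$ be a function on its edges. We write $x(v)$ for the sum of $x$ over the edges at a vertex $v$, and $x(v,X)$ for its sum over the edges from $v$ to a set $X\subseteq V$. We put $x(X)=\sum_{v\in X}x(v)$, and use the same notation for functions on vertices. Sets of edges, in particular linear forests, are identified with their indicator functions. Thus $M(v)$ is the degree of $v$ in $M$. A vertex $v$ is {\em tight} for a fractional $2$-matching $y$ if $y(v)=2$.

For weights $\omega\ge0$ on $E$, let $\nu(\omega)$ be the maximum weight of a linear forest. By the minimax theorem, $\fla(G)\le k$ if and only if $\sum_e\omega_e\le k\,\nu(\omega)$ for all $\omega\ge 0$.

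We use the following theorem of Edmonds~\cite{edmonds} (see~\cite[Chapter~33]{schrijver}). A fractional $2$-matching $x$ with entries at most $1$ is a convex combination of subgraphs of maximum degree at most $2$ if and only if
\begin{equation}\label{eq:edmonds}
\sum_{e\in E(G[W])}x_e+\sum_{e\in T}x_e\le |W|+\lfloor |T|/2\rfloor
\end{equation}
for every $W\subseteq V$ and every set $T$ of edges with exactly one end in $W$.

For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

\section{Proof of Theorem~\ref{thm:main}}

We prove a stronger statement, which does not mention degrees.

\begin{proposition}\label{prop:main}
Let $\omega\ge0$ be weights on the edges of a graph $G$ and let $\nu=\nu(\omega)$. There is a function $p\ge 0$ on $V$ such that
\[
2p(V)\le\nu\qquad\text{and}\qquad\sum_{uv\in E}\max\{0,\ \omega_{uv}-p(u)-p(v)\}\le C\nu .
\]
\end{proposition}

It follows that $\sum_e\omega_e\le\Delta\,p(V)+C\nu\le(\frac{\Delta}{2}+C)\nu$, which gives Theorem~\ref{thm:main}.

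The proof has three steps. In Section~\ref{sec:structure} we suppose that some edges of the forest are prescribed, and that all the others must run between two given sets of vertices. We show that the prescribed edges can be completed almost as well as fractional completions with small entries allow. In Section~\ref{sec:frame} we prescribe a constant fraction of the edges at random, in such a way that good fractional completions still exist. In Section~\ref{sec:proof} we apply both results to an optimal solution of a linear program.

Lemmas~\ref{lem:neighbor} and~\ref{lem:freeze} adapt the argument of Christoph et al.~\cite{CDG} for regular bipartite graphs. Performing P\'osa rotations~\cite{posa} at many endpoints, and repeatedly fixing one endpoint next to a suitable vertex, are their ideas. Section~\ref{sec:frame} borrows two standard tools. One is the independent set of local maxima of a random ordering (see~\cite{AS}). The other is the estimate of electrical energies by a trace, as in~\cite{SS}.

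\subsection{Structure of a maximal completion}\label{sec:structure}

A {\em frame} in $G$ consists of a linear forest $N$, two disjoint sets of vertices called {\em centers} and {\em ports}, and a {\em capacity} function $c$ on $V$. We require that $c=2$ on centers, $c\in\{1,2\}$ on ports, $c=0$ elsewhere, and that $N(v)+c(v)\le2$ for all $v$. In particular, no edge of $N$ meets a center. A {\em link} is an edge of $G$ between a port and a center.

A set $M$ of links is {\em admissible} if $M(v)\le c(v)$ for all $v$ and $N\cup M$ has no cycle. In that case $N\cup M$ is a linear forest. In this section we fix a frame and a real number $m\ge2$. A {\em fractional completion} is a function $x$ on the links with $0\le x_e\le 1/m$ for all $e$ and $x(v)\le c(v)$ for all $v$.

Let $D$ be a set of centers. In the next two lemmas we use only links incident with $D$. Let $M_0$ be an admissible set of such links which is {\em $D$-maximal}: there is no admissible set $M$ of such links with $M(w)\ge M_0(w)$ for all $w\in D$ and $|M|>|M_0|$.

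Let $f$ be an integer function on the ports with $0\le f(u)\le c(u)-M_0(u)$. We think of $f(u)$ as capacity that must stay unused. A port $u$ is {\em free} in $M$ if $M(u)+f(u)<c(u)$. A {\em rotation} replaces $M$ by $M+uw-zw$, where $u$ is free, $w\in D$, $uw\notin M$ and $zw\in M$, provided that the new set is admissible. Note that $z$ is free in the new set.

Let $\cR$ be the family of sets obtained from $M_0$ by zero or more rotations, and let $X$ be the set of ports that are free in some member of $\cR$. Rotations preserve the degrees of centers, so all members of $\cR$ are $D$-maximal. They add and remove only links with an end in $X$. Hence, for $w\in D$, the number $M(w,X)$ is the same for all $M\in\cR$.

\begin{lemma}\label{lem:neighbor}
Let $M\in\cR$, and let $w\in D$ be adjacent to a port $u$ that is free in $M$. Then $M(w,X)\ge1$. If $M(w,X)=1$, then $u$ is the only neighbor of $w$ that is free in $M$, and $c(u)-M(u)=1$.
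\end{lemma}

\begin{proof}
Let $F=N\cup M$. Since $u$ is free, $F(u)\le N(u)+c(u)-1\le1$.

Suppose first that $u$ and $w$ lie in different components of $F$. If $M(w)\le1$ then $M+uw$ is admissible, contrary to $D$-maximality. So $M(w)=2$. Each of the two links at $w$ can be exchanged for $uw$ by a rotation, and hence $M(w,X)=2$.

Suppose now that $u$ and $w$ lie in the same component. Let $zw$ be the last edge of the path from $u$ to $w$. It belongs to $M$, as $w$ is a center. Either $z=u$, or $M+uw-zw$ is a rotation of $M$. In both cases $z\in X$, so $M(w,X)\ge1$.

If $M(w,X)=1$, we are in the second case and $zw$ is the only link of $M$ from $w$ to $X$. As $F(u)\le1$, the port $u$ is the endpoint of $F$ that one reaches by leaving $w$ along this link. Thus $u$ is determined by $M$ and $w$. Finally, $F(u)=1$ gives $c(u)-M(u)\le2-F(u)=1$.
\end{proof}

\begin{lemma}\label{lem:freeze}
There are $M^*\in\cR$, $X^*\subseteq X$ and an integer $k\ge0$ such that
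\begin{enumerate}[\rm(a)]
\item $M^*(w,X^*)\ge x(w,X^*)$ for every $w\in D$ and every fractional completion $x$;
\item the nonnegative numbers $c(u)-M^*(u)-f(u)$, for ports $u\notin X^*$, have sum at most $k$;
\item $k\le|X|/m$, and if $f=0$ then also $k\le4|D|/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct pairs $(M_i,f_i)$, starting with $(M_0,f_0)=(M_0,f)$. Let $\cR_i$ and $X_i$ be defined from $(M_i,f_i)$ as $\cR$ and $X$ were from $(M_0,f)$.

Suppose that some $w\in D$ has $M_i(w,X_i)=1$ and has more than $m$ neighbors in $X_i$. Let $Z_i$ be the set of these neighbors. Choose $u_i\in Z_i$ and a set $M_{i+1}\in\cR_i$ in which $u_i$ is free. Obtain $f_{i+1}$ from $f_i$ by adding $1$ at $u_i$. Then $\cR_{i+1}\subseteq\cR_i$ and $X_{i+1}\subseteq X_i$.

In every $M\in\cR_{i+1}$ the port $u_i$ is free with respect to $f_i$. By Lemma~\ref{lem:neighbor}, applied to $(M_i,f_i)$, we get
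\begin{equation}\label{eq:only}
c(u_i)-M(u_i)=1,\qquad M(u)+f_i(u)=c(u)\quad\text{for all }u\in Z_i\setminus\{u_i\}.
\end{equation}
So no port of $Z_i$ is free in $M$ with respect to $f_{i+1}$. That is, $Z_i\cap X_{i+1}=\emptyset$.

The sets $Z_i$ are therefore disjoint subsets of $X$, and the construction stops after $k\le|X|/m$ steps. Put $M^*=M_k$ and $X^*=X_k$.

For (a), let $w\in D$. If $w$ has no neighbor in $X^*$, then $x(w,X^*)=0$. If it has between $1$ and $m$ such neighbors, then $x(w,X^*)\le1\le M^*(w,X^*)$ by Lemma~\ref{lem:neighbor}. If it has more than $m$, then $M^*(w,X^*)=2\ge x(w,X^*)$, by Lemma~\ref{lem:neighbor} and because the construction has stopped.

For (b), a port $u\notin X^*$ satisfies $c(u)-M^*(u)=f_k(u)$, and the values of $f_k-f$ sum to $k$.

Finally, let $f=0$. Then $f_i$ vanishes on $Z_i$, because $u_j\in Z_j$ for $j<i$. By~\eqref{eq:only}, all ports of $Z_i$ other than $u_i$ meet $M^*$. Hence $2|D|\ge|M^*|\ge k(m-1)\ge km/2$.
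\end{proof}

Now we allow all links again. The point of the next lemma is that one set $M$ serves all initial segments of an ordering.

\begin{lemma}\label{lem:complete}
For every ordering $v_1,\ldots,v_n$ of $V$ there is an admissible set $M$ such that
\[
M(S)\ge x(S)-5|S|/m
\]
for every initial segment $S=\{v_1,\ldots,v_\ell\}$ and every fractional completion $x$.
\end{lemma}

\begin{proof}
Choose an admissible $M$ by two rules. First, the sequence of degrees of the centers, read in the given order, is lexicographically largest. Subject to this, the sequence of degrees of the ports, read in the {\em reverse} order, is lexicographically smallest. Fix $S$ and $x$. Let $S_c$ and $S_p$ be the sets of centers and of ports in $S$.

\medskip\noindent{\em Centers.}
Let $D=S_c$, let $M_0$ consist of the links of $M$ incident with $D$, and let $f=0$. Since $D$ is an initial segment of the centers, the first rule implies that $M_0$ is $D$-maximal. Apply Lemma~\ref{lem:freeze}, and let $Y$ be the set of ports outside $X^*$. By (a) and (b),
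\[
M(S_c)=|M^*|=M^*(X^*)+M^*(Y)\ge\sum_{w\in D}x(w,X^*)+c(Y)-k.
\]
Moreover, $c(Y)\ge x(Y)\ge\sum_{w\in D}x(w,Y)$. So (c) gives $M(S_c)\ge x(S_c)-4|S|/m$.

\medskip\noindent{\em Ports.}
Let $D$ be the set of all centers and let $M_0=M$. By the first rule $M_0$ is $D$-maximal. Put $f(u)=0$ for $u\in S_p$, and $f(u)=c(u)-M(u)$ for the other ports.

We claim that $X\subseteq S_p$. Otherwise, consider a sequence of rotations that stops the first time a port outside $S$ becomes free. In the resulting set this port has smaller degree than in $M$. All other ports outside $S$, and all centers, have the same degrees as in $M$. This contradicts the second rule.

Apply Lemma~\ref{lem:freeze}. By the claim, $M^*(S_p)=M(S_p)$ and $k\le|S|/m$. By (a), $M^*(X^*)\ge x(X^*)$. By (b), $M^*(S_p\setminus X^*)\ge c(S_p\setminus X^*)-k\ge x(S_p\setminus X^*)-k$. Hence $M(S_p)\ge x(S_p)-|S|/m$.

\medskip
The lemma follows by adding the two bounds.
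\end{proof}

\subsection{A random frame}\label{sec:frame}

\begin{lemma}\label{lem:frame}
Let $0<t\le\frac1{24}$ and $m=\frac1{12t}$. Let $y$ be a fractional $2$-matching of $G$ with $0<y_e\le t$ for all $e$. There is a random frame in $G$ such that
\begin{enumerate}[\rm(i)]
\item $\Pr(e\in N)\ge y_e/4$ for every edge $e$;
\item $\Ex[2-N(v)-c(v)]\le2t$ for every tight vertex $v$;
\item for every set $S$ of tight vertices one can choose a fractional completion $x$, depending on $S$ and on the frame, so that $\Ex[c(S)-x(S)]\le 111000\,t|S|$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this section. The main issue is (iii). Restricting $y$ to the links and rescaling leaves an error of order $\sqrt t$ at a typical vertex. We cancel the linear part of this error by solving a linear system, and show that what remains has order $t$.

\paragraph{The frame.}
The vector $(1-t)y$ satisfies~\eqref{eq:edmonds}. Indeed, for nonempty $W$ the left side is at most $(1-t)|W|+t|T|/2$. This is at most $|W|$ if $|T|\le1$, and at most $|W|+\lfloor|T|/2\rfloor$ if $|T|\ge2$. So there is a random spanning subgraph $H_0$ of maximum degree at most $2$ with $\Pr(e\in H_0)=(1-t)y_e$ for all $e$.

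Close each path component of $H_0$, including each isolated vertex, to a cycle through two {\em new} vertices. We obtain a simple $2$-regular graph $H$. Give its vertices independent uniform labels from $[0,1]$. A {\em peak} is a vertex whose label exceeds those of both its neighbors in $H$. Given $H$, each vertex is a peak with probability $\frac13$. No two peaks are adjacent in $H$, and every cycle of $H$ contains a peak.

The centers are the peaks that belong to $V$. For any other $v\in V$, let $c(v)$ be the number of peaks adjacent to $v$ in $H$, and call $v$ a port if $c(v)>0$. Let $N$ consist of the edges of $H_0$ that meet no peak. This defines a frame.

An edge of $H$ avoids the peaks with probability $\frac13$, so $\Pr(e\in N)=\frac13(1-t)y_e\ge\frac14y_e$. Also, $2-N(v)-c(v)\le2-H_0(v)$, and the right side has expectation $2t$ when $v$ is tight. This proves (i) and (ii).

\paragraph{The linear system.}
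Fix a nonempty set $S$ of tight vertices. Each $v\in V$ gets two {\em nodes} $v'$ and $v''$, which stand for its roles as a port and as a center. Define a symmetric matrix $P$ on the nodes by
\[
P(u',w'')=P(w'',u')=\tfrac12(1-t)y_{uw}
\]
for all ordered pairs $(u,w)$ with $uw\in E$. All other entries are zero. The entries of $P$ are at most $t$. Its row sums $r(i)$ are at most $1-t$, with equality at nodes of tight vertices. Let $\one_i$ be the unit vector of node $i$, and let $\one_{ij}=\one_i+\one_j$. Then
\begin{equation}\label{eq:lap}
\Id+P=\sum_{\{i,j\}}P(i,j)\one_{ij}\one_{ij}^T+\sum_i(1-r(i))\one_i\one_i^T .
\end{equation}

Let $U$ consist of $S$ and all vertices $v$ with $\sum_{u\in S}P(v',u'')\ge\frac16$. Then $|U|\le7|S|$. Let $I$ be the set of nodes of vertices in $U$, and put
\[
\tau=t|I|\le14\,t|S|.
\]
Let $J$ be the matrix that restricts a vector on the nodes to $I$. Put $A=JPJ^T$ and $L=\Id+A$. The eigenvalues of $P$ and of $A$ lie in $(-1,1)$, so $L$ is positive definite. None of these objects is random. Since the squares of the entries in a row of $P$ sum to at most $t$,
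\begin{equation}\label{eq:frob}
\tr(A^2)\le\tr(JP^2J^T)\le\tau .
\end{equation}

For a vector $s$ on the nodes, define
\[
\varphi_s=-J^TL^{-1}JPs,\qquad g_s(i,j)=\varphi_s(i)+\varphi_s(j),\qquad R(s)=(JPs)^TL^{-1}(JPs).
\]
Both $\varphi_s$ and $g_s$ are linear in $s$, and $R$ is a positive semidefinite quadratic form. The vector $\varphi_s$ vanishes outside $I$, and
\begin{equation}\label{eq:system}
\varphi_s(i)+(P\varphi_s)(i)=-(Ps)(i)\qquad\text{for }i\in I.
\end{equation}
Since $R(s)=\varphi_s^T(\Id+P)\varphi_s$, identity~\eqref{eq:lap} gives
\begin{equation}\label{eq:energy}
R(s)=\sum_{\{i,j\}}P(i,j)g_s(i,j)^2+\sum_i(1-r(i))\varphi_s(i)^2 .
\end{equation}

\paragraph{The noise.}
Put $h(u')=\frac32c(u)$ for ports $u$, put $h(w'')=\frac32c(w)=3$ for centers $w$, and put $h=0$ at all other nodes. Let $\theta(i)=h(i)-1$.

For a vertex $w$ of $H$, let $\beta_w=2$ if $w$ is a peak and $\beta_w=-1$ otherwise. Define
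\[
s_w=\tfrac12\sum_{u:\ uw\in E(H)}(\one_{u'}+\one_{w''}),
\]
where $\one_{v'}$ and $\one_{v''}$ are read as zero when $v$ is new. Comparing the coordinates $u'$ and $w''$ on both sides shows that
\begin{equation}\label{eq:theta}
\theta=\sum_{w\in V(H)}\beta_ws_w .
\end{equation}
Given $H$, the variables $\beta_w$ and $\theta(i)$ have mean zero and absolute value at most $2$. Let $\Gamma=\sum_{w\in V(H)}R(s_w)$. This quantity depends on $H$ but not on the labels.

\begin{claim}\label{cl:gamma}
$\Ex\,\Gamma\le8\tau$.
\end{claim}

\begin{proof}
By convexity, $\Gamma\le\frac12\sum R(\one_{u'}+\one_{w''})$, where the sum is over ordered pairs $(u,w)$ of vertices adjacent in $H$. Two vertices $u,w\in V$ are adjacent in $H$ with probability $2P(u',w'')$. The expected number of new neighbors of $v\in V$ is $2(1-r(v'))=2(1-r(v''))$. Hence, by~\eqref{eq:lap},
\[
\Ex\,\Gamma\le\sum_{\{i,j\}}P(i,j)R(\one_{ij})+\sum_i(1-r(i))R(\one_i)=\tr(L^{-1}B),
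\]
where $B=JP(\Id+P)PJ^T$. We have $\tr B\le2\tau$ by~\eqref{eq:frob}. Also $B\preceq L$, because $P(\Id+P)P\preceq\Id+P$.

For $\alpha\in(-1,1)$ we have $\frac1{1+\alpha}\le2+\frac{4\alpha^2}{1+\alpha}$; consider $\alpha\ge-\frac12$ and $\alpha<-\frac12$ separately. Thus $L^{-1}\preceq2\,\Id+4A^2L^{-1}$. The matrices $B$ and $A^2L^{-1}$ are positive semidefinite, so
\[
\tr(L^{-1}B)\le2\,\tr B+4\,\tr(A^2L^{-1}B)\le4\tau+4\,\tr(A^2)\le8\tau.\qedhere
\]
\end{proof}

From now on write $\varphi=\varphi_\theta$, $g=g_\theta$ and $g_w=g_{s_w}$. For $i\in I$ let
\begin{align*}
Q(i)&=\sum_jP(i,j)\,\theta(j)\,g(i,j),\\
\err(i)&=|Q(i)|+3\sum_jP(i,j)g(i,j)^2+(1-r(i))\varphi(i)^2 .
\end{align*}

\begin{claim}\label{cl:err}
$\Ex\sum_{i\in I}\err(i)\le1318\,\tau$.
\end{claim}

\begin{proof}
Condition on $H$ until the last line of the proof. Distances are measured in $H$.

By~\eqref{eq:energy}, the last two terms of $\err(i)$, summed over $i\in I$, give at most $6R(\theta)$. Each $\beta_w$ has variance $2$. It is independent of $\beta_z$ unless $z$ is one of the at most five vertices within distance $2$ of $w$. So~\eqref{eq:theta} and the Cauchy--Schwarz inequality for $R$ give $\Ex R(\theta)\le10\Gamma$. These terms therefore contribute at most $60\Gamma$.

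It remains to bound
\[
Q(i)=\sum_{j,w}P(i,j)\,g_w(i,j)\,\theta(j)\beta_w .
\]
The coefficients $P(i,j)g_w(i,j)$ do not depend on the labels. Attach the variable $\beta_w$ to $w$, and the variable $\theta(j)$ to the vertex whose node is $j$. Each variable depends only on labels within distance $2$ of its vertex. Call two variables {\em near} if their vertices are within distance $4$; at most $9$ vertices lie within this distance of any given one. Write $Q(i)=Q_{\rm far}(i)+Q_{\rm near}(i)$, where the second part collects the terms in which $\theta(j)$ and $\beta_w$ are near.

\medskip\noindent{\em Far terms.}
Fix $i$. Every vertex has at most one node $j$ with $P(i,j)>0$. Expand $Q_{\rm far}(i)^2$ and consider a product $\theta(j)\beta_w\theta(k)\beta_z$ of two far pairs. Its expectation has absolute value at most $16$. It is zero if one of the four variables is near none of the others. Otherwise the two variables of the first pair can be matched to near variables of the second pair, in one of two ways. For given $(j,w)$ this leaves at most $2\cdot9^2=162$ choices of $(k,z)$. Therefore
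\[
\Ex\,Q_{\rm far}(i)^2\le16\cdot162\sum_{j,w}P(i,j)^2g_w(i,j)^2\le51^2\,t\,a_i,
\qquad a_i:=\sum_{j,w}P(i,j)g_w(i,j)^2 .
\]
So $\Ex|Q_{\rm far}(i)|\le51\sqrt{ta_i}\le26(t+a_i)$. By~\eqref{eq:energy}, $\sum_{i\in I}a_i\le2\Gamma$. The far terms contribute at most $26\tau+52\Gamma$.

\medskip\noindent{\em Near terms.}
Since $L^{-1}=\Id-AL^{-1}$,
\[
g_w(i,j)=-(J\one_{ij})^TJPs_w+(AJ\one_{ij})^TL^{-1}JPs_w .
\]
The vector $s_w$ is nonnegative, with sum at most $1$ on each of the two kinds of nodes. So all entries of $Ps_w$ lie in $[0,t]$. Put $\rho(i,j)=(AJ\one_{ij})^TL^{-1}(AJ\one_{ij})$. By the Cauchy--Schwarz inequality,
\[
|g_w(i,j)|\le2t+\tfrac12\rho(i,j)+\tfrac12R(s_w).
\]
By~\eqref{eq:lap} and~\eqref{eq:frob},
\[
\sum_{\{i,j\}}P(i,j)\rho(i,j)\le\tr(AL^{-1}AL)=\tr(A^2)\le\tau.
\]
Each $j$ forms a near pair with at most $9$ vertices $w$, and each $w$ with at most $18$ nodes $j$. The rows and columns of $P$ sum to at most $1$, and $|\theta(j)\beta_w|\le4$. Hence
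\[
\sum_{i\in I}|Q_{\rm near}(i)|\le4\Bigl(9\cdot2\tau+9\cdot\tfrac12\cdot2\tau+18\cdot\tfrac12\Gamma\Bigr)=108\tau+36\Gamma .
\]

\medskip
In total the conditional expectation is at most $134\tau+148\Gamma$, and Claim~\ref{cl:gamma} finishes the proof.
\end{proof}

\paragraph{Final weights.}
Let $\hat g(i,j)=g(i,j)$ if $|g(i,j)|\le1$, and $\hat g(i,j)=0$ otherwise. Then $0\le1+\hat g\le2$ and $|g-\hat g|\le g^2$. For a link $uw$ with port $u$ and center $w$, put
\[
x_{uw}=\tfrac23\,P(u',w'')\,h(u')\,h(w'')\,\bigl(1+\hat g(u',w'')\bigr).
\]
As $h\le3$, we have $0\le x_{uw}\le12t=1/m$. If $v$ is a port or a center and $i$ is its node with $h(i)>0$, then $x(v)=c(v)\sigma(i)$, where
\[
\sigma(i)=\sum_jP(i,j)\,h(j)\,\bigl(1+\hat g(i,j)\bigr).
\]
For $i\in I$, equation~\eqref{eq:system} gives
\begin{align*}
\sum_jP(i,j)\,h(j)\,\bigl(1+g(i,j)\bigr)&=r(i)+(P\theta)(i)+r(i)\varphi(i)+(P\varphi)(i)+Q(i)\\
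&=1-(1-r(i))(1+\varphi(i))+Q(i).
\end{align*}
Replacing $g$ by $\hat g$ changes the left side by at most $3\sum_jP(i,j)g(i,j)^2$. Every real $a$ satisfies $-a^2\le1+a\le2+a^2$, and $1-r(i)=t$ at the nodes of $S$. Consequently
\begin{equation}\label{eq:sigma}
\sigma(i)\le1+\err(i)\quad\text{for }i\in I,\qquad
\sigma(i)\ge1-2t-\err(i)\quad\text{for nodes $i$ of $S$.}
\end{equation}
Let $\Sigma=\sum_{i\in I}\err(i)$. Since $c\le2$, the second inequality gives $c(S)-x(S)\le4t|S|+2\Sigma$.

We now enforce the capacities. First set $x$ to zero on all links with no end in $S$. This does not change $x(S)$. Afterwards, by the definition of $U$, every $v\notin U$ satisfies
\[
x(v)\le c(v)\cdot3\cdot2\sum_{u\in S}P(v',u'')\le c(v).
\]
Next, at each $v\in U$ with $x(v)>c(v)$, lower the weights until $x(v)=c(v)$. By~\eqref{eq:sigma} the total weight removed is at most $2\Sigma$, so $x(S)$ drops by at most $4\Sigma$.

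The result is a fractional completion with $c(S)-x(S)\le4t|S|+6\Sigma$. By Claim~\ref{cl:err}, the expectation of this is at most $(4+6\cdot1318\cdot14)\,t|S|\le111000\,t|S|$. This proves Lemma~\ref{lem:frame}. \qed

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

We first combine the two previous sections.

\begin{lemma}\label{lem:forest}
Let $0<t\le\frac1{24}$, and let $y$ be a fractional $2$-matching of $G$ with all entries at most $t$. Let $p\ge0$ be a function on $V$ which is positive only at tight vertices. There is a random linear forest $F$, using only edges with $y_e>0$, such that $\Pr(e\in F)\ge y_e/4$ for all $e$ and
\[
\Ex\sum_{v\in V}p(v)\,(2-F(v))\le\tfrac C8\,t\,p(V).
\]
\end{lemma}

\begin{proof}
Delete the edges with $y_e=0$ and take the random frame of Lemma~\ref{lem:frame}. Order the vertices by nonincreasing $p$. For each outcome of the frame, let $M$ be given by Lemma~\ref{lem:complete} with $m=\frac1{12t}$, and put $F=N\cup M$. The first property follows from Lemma~\ref{lem:frame}(i).

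Let $S$ be an initial segment on which $p$ is positive. It consists of tight vertices, so we may take $x$ as in Lemma~\ref{lem:frame}(iii). Then
\[
\sum_{v\in S}(2-F(v))\le\sum_{v\in S}\bigl(2-N(v)-c(v)\bigr)+\bigl(c(S)-x(S)\bigr)+60\,t|S|.
\]
The expectation of the right side is at most $(2+111000+60)\,t|S|\le\frac C8t|S|$. The function $p$ is a nonnegative combination of the indicator functions of such segments, and the lemma follows.
\end{proof}

Now let $\omega$ and $\nu$ be as in Proposition~\ref{prop:main}. If $\nu=0$ then $\omega=0$ and we take $p=0$, so assume that $\nu>0$.

Every fractional $2$-matching $y$ satisfies
\begin{equation}\label{eq:greedy}
\sum_e\omega_ey_e\le4\nu .
\end{equation}
To see this, build a matching greedily in order of decreasing weight. Every edge meets an edge of the matching of at least the same weight, and the edges that meet a given edge carry at most $4$ units of $y$. Since a matching is a linear forest, \eqref{eq:greedy} follows.

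Consider the linear program in the variables $y\ge0$ and $t\ge0$:
\[
\text{maximize }\ \sum_e\omega_ey_e-C\nu t\quad\text{subject to }\ y(v)\le2\ \ (v\in V),\qquad y_e\le t\ \ (e\in E).
\]
It is feasible and bounded. Its dual, in the variables $p\ge0$ and $z\ge0$, is
\[
\text{minimize }\ 2p(V)\quad\text{subject to }\ p(u)+p(v)+z_{uv}\ge\omega_{uv}\ \ (uv\in E),\qquad\sum_ez_e\le C\nu .
\]
Take optimal solutions $(y,t)$ and $(p,z)$. Feasibility of $(p,z)$ gives the second inequality of the proposition. It remains to show that $2p(V)\le\nu$.

By duality and~\eqref{eq:greedy},
\[
0\le2p(V)=\sum_e\omega_ey_e-C\nu t\le4\nu-C\nu t.
\]
Hence $p(V)\le2\nu$ and $t\le4/C<\frac1{24}$. If $t=0$, then $y=0$ and $p(V)=0$, and we are done. Let $t>0$. By complementary slackness:
\begin{itemize}
\item $p$ is positive only at tight vertices of $y$;
\item $\omega_{uv}=p(u)+p(v)+z_{uv}$ whenever $y_{uv}>0$;
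\item $y_e=t$ whenever $z_e>0$, and $\sum_ez_e=C\nu$.
\end{itemize}
Let $F$ be the random linear forest of Lemma~\ref{lem:forest}. Its weight never exceeds $\nu$, so
\begin{align*}
\nu\ \ge\ \Ex\sum_{e\in F}\omega_e
&=\sum_vp(v)\,\Ex F(v)+\sum_ez_e\Pr(e\in F)\\
&\ge2p(V)-\tfrac C8\,t\,p(V)+\tfrac t4\,C\nu\ \ge\ 2p(V),
\end{align*}
where the last step uses $p(V)\le2\nu$. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}. \qed

\section{Prescribed edge probabilities}

In this section we deduce the two remaining results from Proposition~\ref{prop:main}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that $x/(1+C\varepsilon)$ is not a convex combination of linear forests. Then there are real weights $\omega$ such that $\sum_e\omega_ex_e/(1+C\varepsilon)$ exceeds the weight of every linear forest. Replacing the negative weights by zero does not decrease this sum. Nor does it change the maximum weight of a linear forest, since subsets of linear forests are linear forests. So we may assume that $\omega\ge0$.

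Take $p$ from Proposition~\ref{prop:main}. Then
\[
\sum_e\omega_ex_e\le\sum_vp(v)\,x(v)+\varepsilon\sum_{uv\in E}\max\{0,\ \omega_{uv}-p(u)-p(v)\}\le(1+C\varepsilon)\,\nu(\omega),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
We may assume that $G$ has an edge. In the underlying simple graph, give an edge of multiplicity $a$ the weight $2a/\Delta$. This is a fractional $2$-matching with entries at most $\varepsilon=2\mu/\Delta$. Take the random linear forest of Theorem~\ref{thm:poly}, and replace each of its edges by a uniformly random one of its parallel copies. Every edge of $G$ is then chosen with probability
\[
\frac{2/\Delta}{1+2C\mu/\Delta}=\frac1{\Delta/2+C\mu}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} H.~A\"{\i}t-djafer. Linear arboricity for graphs with multiple edges. {\em J. Graph Theory}, 11:135--140, 1987.

\bibitem{AEH} J.~Akiyama, G.~Exoo, and F.~Harary. Covering and packing in graphs III: Cyclic and acyclic invariants. {\em Math. Slovaca}, 30:405--417, 1980.

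\bibitem{alon} N.~Alon. The linear arboricity of graphs. {\em Israel J. Math.}, 62:311--325, 1988.

\bibitem{AS} N.~Alon and J.~H. Spencer. {\em The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{CDG} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel, and A.~M\"uyesser. New bounds for linear arboricity and related problems. arXiv:2507.20500, 2025.

\bibitem{CHKLW} M.~Cygan, J.-F. Hou, \L.~Kowalik, B.~Lu\v{z}ar, and J.-L. Wu. A planar linear arboricity conjecture. {\em J. Graph Theory}, 69:403--425, 2012.

\bibitem{CKL} M.~Cygan, \L.~Kowalik, and B.~Lu\v{z}ar. A planar linear arboricity conjecture. arXiv:0912.5528, 2009.

\bibitem{edmonds} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. {\em J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem{FRS} U.~Feige, R.~Ravi, and M.~Singh. Short tours through large linear forests. In {\em Proc. IPCO 2014}, pages 273--284. Springer, 2014.

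\bibitem{FFJ} A.~Ferber, J.~Fox, and V.~Jain. Towards the linear arboricity conjecture. {\em J. Combin. Theory Ser. B}, 142:56--79, 2020.

\bibitem{harary} F.~Harary. Covering and packing in graphs I. {\em Ann. New York Acad. Sci.}, 175:198--205, 1970.

\bibitem{LP} R.~Lang and L.~Postle. An improved bound for the linear arboricity conjecture. {\em Combinatorica}, 43:547--569, 2023.

\bibitem{posa} L.~P\'osa. Hamiltonian circuits in random graphs. {\em Discrete Math.}, 14:359--364, 1976.

\bibitem{schrijver} A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SS} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. {\em SIAM J. Comput.}, 40:1913--1926, 2011.

\bibitem{Wu} J.-L. Wu. On the linear arboricity of planar graphs. {\em J. Graph Theory}, 31:129--134, 1999.

\bibitem{WW} J.-L. Wu and Y.-W. Wu. The linear arboricity of planar graphs of maximum degree seven is four. {\em J. Graph Theory}, 58:210--220, 2008.

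\end{thebibliography}

\end{document}
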